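\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}
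\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\db}{\bar\partial}
\newcommand{\tch}{\widetilde{\ch}}
\renewcommand{\phi}{\varphi}

\title[Moment maps from a Koszul formula]{Moment maps in complex geometry from a Koszul formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dervan--Hallam that the $Z$-critical K\"ahler operator is a moment map, both on the base of a finite-dimensional family and on the space of compatible almost complex structures. The proof rests on an explicit formula, of Koszul type, for the Chern connection on the vertical tangent bundle of a family. Substituting a Hamiltonian vector field into the formula produces the complex Hessian of its Hamiltonian, and the theorem then follows from the Bianchi identity. One calculation covers all cases, and it needs neither a metric nor a complex structure on the base. We also prove the companion theorem for $Z$-critical connections.
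\end{abstract}

\maketitle

\section{Introduction}

The scalar curvature of a K\"ahler metric is a moment map, by work of Fujiki and Donaldson \cite{Fuj,Don}, and so is the Hermitian Yang--Mills operator, by work of Atiyah--Bott \cite{AB}. Dervan--Hallam \cite{DH} showed that these are the first cases of a general phenomenon. A \emph{central charge} $Z$, meaning a complex linear combination of characteristic numbers, determines a differential operator, and this \emph{$Z$-critical operator} is a moment map on the base of every equivariant family of manifolds or of bundles.

The purpose of this note is to simplify the proof. Our contributions are the following.
\begin{enumerate}[label={(\roman*)}]
\item We prove the theorem for manifolds by a single calculation, which is the same in finite and infinite dimensions, and the same for integrable and non-integrable structures.
\item The argument is self-contained. Its inputs are Cartan's formula, the Bianchi identity and Stokes' theorem.
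\item Several hypotheses disappear. The base need only be a smooth manifold, the complex structures need only vary smoothly, and the group need not be compact.
\end{enumerate}

\subsection*{Main results for manifolds}
Let $X\to B$ be a family of compact almost K\"ahler manifolds, whose symplectic forms are the restrictions of one closed two-form $\omega$ on $X$. For a vector field $u$ on $X$, let $\lambda_u$ be the $(0,1)$-part of the restriction of $\iota_u\omega$ to the fibres. Our starting point is that the Chern connection on the vertical tangent bundle $\V^{1,0}$ is given by
\[
\omega(D_uY,\bar W)=\omega([u,Y],\bar W)+(d_{\V}\lambda_u)(Y,\bar W),
\]
where $d_{\V}$ is the exterior derivative of the fibres. If $v$ is a symmetry of the family with Hamiltonian $h$, then $\lambda_v=-\db h$. The formula therefore says that $D_v-\Lie_v$ is $i$ times the fibrewise complex Hessian of $h$. This determines the contraction of $v$ with every Chern--Weil form of $D$, and integration over the fibres gives the result.

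\begin{theorem}[{\cite[Theorem 1.1]{DH}}]\label{intro1}
For every central charge $Z$, the $Z$-critical K\"ahler operator is a moment map, both for finite-dimensional families and on the space of compatible almost complex structures.
\end{theorem}

The general statement is Theorem \ref{thm:main}. The finite and infinite-dimensional statements of \cite{DH} are its special cases Corollaries \ref{cor:finite} and \ref{cor:infinite}.

The operator, the use of fibre integrals of Chern--Weil forms, and the realisation that the Hessian is the key quantity are all due to Dervan--Hallam. The bulk of their proof goes into obtaining the Hessian, in four stages \cite[Sections 4.1, 5.2]{DH}. They treat a single K\"ahler manifold using the Levi-Civita connection. They pass to a submersion by adding a large multiple of a metric on the base and extracting a block of the curvature of the total space. They redo the first stage for almost K\"ahler manifolds, tracking the Nijenhuis tensor, and then redo the second, assuming an invariant metric on the base. To apply the outcome in infinite dimensions, they also make the universal family an almost complex manifold and check that the group acts holomorphically \cite[Section 5.1]{DH}. The substitution $u=v$ above replaces all of these steps. In place of equivariant Chern--Weil theory we use only two classical identities, each proved in a few lines in Section \ref{sec:cw}.

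The other proofs known to us concern special cases or related operators. For the scalar curvature, see Foth--Uribe \cite{FU} and Garc\'ia-Prada--Salamon--Trautwein \cite{GST}, and for its perturbation by higher Chern forms see Futaki \cite{Fut}. Dervan \cite{Der} treats powers of the first Chern class. Eum \cite{Eum} treats Todd classes, for integrable structures, through Quillen metrics. As for the formula for $D$, the idea of describing the Chern connection of a holomorphic K\"ahler fibration through the fibre metrics and the $\omega$-horizontal distribution goes back to Bismut--Gillet--Soul\'e \cite[Theorem 1.7]{BGS}; see also Li--Sheng \cite{LS}. Our formula is a variant of that description which needs neither a splitting nor integrability. We use none of these results.

\subsection*{Main results for vector bundles}
For bundles the connection on the family is part of the data, so the identities of Section \ref{sec:cw} already suffice.

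\begin{theorem}[{\cite[Theorem 1.2]{DH}}]\label{intro2}
For every central charge $Z$, the $Z$-critical connection operator is a moment map, both for finite-dimensional families and on the space of unitary connections.
\end{theorem}

The precise statements are Theorem \ref{thm:bundle} and Corollary \ref{cor:bundle}. The infinite-dimensional case is due to Dervan--McCarthy--Sektnan \cite{DMS}, following Collins--Yau \cite{CY}; see also Ferreiro P\'erez \cite{FP} for moment maps arising from characteristic forms on spaces of connections. Here our argument is only a pared-down form of that in \cite{DH}, included for completeness.

\subsection*{Outline}
Section \ref{sec:pde} defines the two operators, and Section \ref{sec:cw} proves the two Chern--Weil identities. Section \ref{sec:manifolds} contains the Koszul formula and the main argument. Section \ref{sec:acs} specialises to the space of almost complex structures, and Section \ref{sec:bundles} treats bundles.

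\section{The geometric PDEs}\label{sec:pde}

The definitions in this section are those of \cite[Section 2]{DH}. For a connection $D$ with curvature $R$, we write throughout
\[
F=\frac{i}{2\pi}R,\qquad \tch_k=\tch_k(D)=\frac{1}{k!}\tr F^k .
\]

\subsection{$Z$-critical K\"ahler metrics}
Let $(M,\omega,J)$ be a compact almost K\"ahler manifold of real dimension $2n$. The bundle $TM^{1,0}$ has the Hermitian metric $-i\omega(Y,\bar W)$ and the $\db$-operator
\begin{equation}\label{eq:dbar}
\db_uY=[u,Y]^{1,0}\qquad\text{for $u$ of type $(0,1)$.}
\end{equation}
Its \emph{Chern connection} is the unique unitary connection with this $(0,1)$-part. (In \cite{DH} it is written in the equivalent form $D^g-\frac12J(D^gJ)$, with $D^g$ the Levi-Civita connection; see \cite{Gau}.) A \emph{central charge} is an expression
\[
Z=\sum_{j,k}a_{jk}\int_M[\omega]^j\cdot\ch_{k_1}(M)\cdots\ch_{k_r}(M),\qquad a_{jk}\in\C,
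\]
where $k=(k_1,\dots,k_r)$ with $k_m\geq1$ and $j+k_1+\dots+k_r=n$. We assume $Z\neq0$ and set $\phi=\arg Z$. For each term, and for $1\le m\le r$, define a section $\ell_m$ of $\End TM^{1,0}$ by
\begin{equation}\label{eq:ell}
\ell_m\,\omega^n=\frac{\omega^{j+1}}{j+1}\wedge\frac{F^{k_m-1}}{(k_m-1)!}\wedge\prod_{l\neq m}\tch_{k_l},
\end{equation}
using the Chern connection, and put
\begin{equation}\label{eq:Ztilde}
\tilde Z(M,\omega,J)=\sum_{j,k}a_{jk}\left(\frac{\omega^j\wedge\prod_l\tch_{k_l}}{\omega^n}-\frac1{2\pi}\sum_{m=1}^r\partial^*\db^*\ell_m^\flat\right).
\end{equation}

\begin{definition}
The \emph{$Z$-critical K\"ahler operator} is $\Ima(e^{-i\phi}\tilde Z(M,\omega,J))$.
\end{definition}

In \eqref{eq:Ztilde}, $\flat$ lowers an index with the metric, and $\partial^*\db^*$ is the formal adjoint of the operator sending a function $h$ to the tensor $(Y,\bar W)\mapsto(d\db h)(Y,\bar W)$. Let $\Hess h$ be the corresponding endomorphism of $TM^{1,0}$, so that
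\begin{equation}\label{eq:hess}
\omega((\Hess h)Y,\bar W)=i\,(d\db h)(Y,\bar W).
\end{equation}
On a K\"ahler manifold this is $g^{\alpha\bar\beta}\partial_\gamma\partial_{\bar\beta}h$. For real $h$ the form $i\,d\db h$ is real, so $\Hess h$ is Hermitian, and the definition of the adjoint reads
\begin{equation}\label{eq:adjoint}
\int_Mh\,(\partial^*\db^*\ell^\flat)\,\omega^n=\int_M\tr(\ell\,\Hess h)\,\omega^n .
\end{equation}

\subsection{$Z$-critical connections}
Let $E\to M$ be a Hermitian vector bundle with a unitary connection $A$. Fix numbers $\rho_j\in\C$ and closed complex $2l$-forms $\theta_l$ on $M$, and set
\[
\tilde Z(E,A)=\sum_{j+k\le n}\rho_j\,\omega^j\wedge\frac{F^k}{k!}\wedge\theta_{n-j-k}.
\]
The \emph{central charge} is $Z(E)=\int_M\tr\tilde Z(E,A)$, again assumed nonzero with argument $\phi$.

\begin{definition}
The \emph{$Z$-critical connection operator} is the $\End E$-valued $2n$-form $\Ima(e^{-i\phi}\tilde Z(E,A))$, where $\Ima T=(T-T^*)/2i$.
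\end{definition}

Since $F^k$ takes Hermitian values,
\begin{equation}\label{eq:beta}
\Ima(e^{-i\phi}\tilde Z(E,A))=\sum_{k=0}^n\beta_k\wedge\frac{F^k}{k!},\qquad
\beta_k=\Ima\Big(e^{-i\phi}\sum_j\rho_j\,\omega^j\wedge\theta_{n-j-k}\Big),
\end{equation}
and each $\beta_k$ is a closed real form of degree $2(n-k)$.

\section{Chern--Weil theory along a vector field}\label{sec:cw}

\subsection{Moment maps and fibre integrals}
Bases of families may be Fr\'echet manifolds. Fibres are always compact and finite-dimensional, and vector bundles have finite rank. We use only the usual identities among $d$, contractions and brackets, which hold in this generality \cite[Sections 32--33]{KM}.

Let $G$ be a Lie group with Lie algebra $\mfg$; the infinite-dimensional examples we need are Hamiltonian and gauge groups. When $G$ acts on a manifold, we also write $v$ for the vector field generating the action of $\exp(tv)$, where $v\in\mfg$. We write $\Lie_v$ for the derivative at $t=0$ of pullback by $\exp(tv)$.

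\begin{definition}
Let $\Omega$ be a closed $G$-invariant two-form on $B$, possibly degenerate. A \emph{moment map} for $\Omega$ is an equivariant map $\sigma:B\to\mfg^*$ with $\iota_v\Omega=-d\langle\sigma,v\rangle$ for all $v\in\mfg$.
\end{definition}

Let $X\to B$ be a $G$-equivariant fibre bundle with compact oriented fibres of dimension $2n$. Fibre integration commutes with $d$ and with $\iota_v$. Indeed, in a local trivialisation the vertical part of $d$ contributes nothing by Stokes' theorem, and the vertical part of $v$ contributes nothing for degree reasons. Thus for forms $P$ and $Q$ on $X$ of degrees $2n+2$ and $2n$,
\begin{equation}\label{eq:push}
\iota_vP=-dQ\quad\Longrightarrow\quad\iota_v\int_{X/B}P=-d\Big(b\mapsto\int_{X_b}Q\Big).
\end{equation}

\subsection{Contracting Chern--Weil forms}
The next two identities are classical; compare \cite[Section 7.1]{BGV}.

\begin{lemma}\label{lem:moment}
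Let $D$ be a $G$-invariant connection on a $G$-equivariant vector bundle. Then $H_v=D_v-\Lie_v$ is an endomorphism, and $\iota_vR=-DH_v$.
\end{lemma}

\begin{proof}
The operators $D_v$ and $\Lie_v$ obey the same Leibniz rule, so $H_v$ is an endomorphism. Invariance gives $[\Lie_v,D_u]=D_{[v,u]}$ for every vector field $u$. Hence $R(v,u)=[D_v,D_u]-D_{[v,u]}=[H_v,D_u]=-D_uH_v$.
\end{proof}

\begin{lemma}\label{lem:contract}
If $H$ is an endomorphism with $\iota_vR=-DH$, then
\[
\iota_v\tch_k=-d\tr\left(\frac{i}{2\pi}H\,\frac{F^{k-1}}{(k-1)!}\right).
\]
\end{lemma}

\begin{proof}
By cyclicity of the trace, $\iota_v\tr F^k=k\tr(\iota_vF\wedge F^{k-1})$. Now use $\iota_vF=-\frac{i}{2\pi}DH$ and the Bianchi identity $DF=0$.
\end{proof}

\section{The $Z$-critical K\"ahler operator as a moment map}\label{sec:manifolds}

\subsection{A Koszul formula for the vertical tangent bundle}

\begin{definition}
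An \emph{almost K\"ahler family} consists of a smooth fibre bundle $\pi:X\to B$ with compact fibres of dimension $2n$, a closed real two-form $\omega$ on $X$, and a complex structure $J$ on the vector bundle $\V=\ker d\pi$, such that each fibre $(X_b,\omega_b,J_b)$ is almost K\"ahler.

A \emph{Hamiltonian action} on the family is an action of $G$ on $X$ which covers an action on $B$ and preserves $\omega$ and $J$, together with a moment map $\mu:X\to\mfg^*$ for $\omega$. We write $h_v=\langle\mu,v\rangle$.
\end{definition}

Fix such a family. For a real or complex vector field $u$ on $X$, define a $(0,1)$-form on each fibre by
\[
\lambda_u=\big((\iota_u\omega)|_{\V}\big)^{0,1},
\]
and let $d_{\V}$ be the fibrewise exterior derivative. Below, $Y$ and $W$ denote local sections of $\V^{1,0}$, which carries the Hermitian metric $-i\omega(Y,\bar W)$.

\begin{proposition}\label{prop:koszul}
The formula
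\begin{equation}\label{eq:koszul}
\omega(D_uY,\bar W)=\omega([u,Y],\bar W)+(d_{\V}\lambda_u)(Y,\bar W)
\end{equation}
defines a unitary connection $D$ on $\V^{1,0}$. Moreover:
\begin{enumerate}[label={(\roman*)}]
\item if $\pi$ is a holomorphic map of almost complex manifolds, $J$ is the induced structure on $\V$, and $\omega$ has type $(1,1)$, then $D$ is the Chern connection of $\V^{1,0}$;
\item in all cases, $D$ restricts to the Chern connection of each fibre.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\lambda_u(Y)=0$, the right-hand side of \eqref{eq:koszul} equals
\[
\omega([u,Y],\bar W)+Y\big(\omega(u,\bar W)\big)-\lambda_u([Y,\bar W]).
\]
In a chart, derivatives of $u$ occur only as $-\omega(\partial_Yu,\bar W)$ in the first term and $\omega(\partial_Yu,\bar W)$ in the second. These cancel, so the right-hand side is tensorial in $u$. From \eqref{eq:koszul} it is also tensorial in $W$, and replacing $Y$ by $fY$ multiplies it by $f$ and adds $u(f)\,\omega(Y,\bar W)$. As $\omega$ pairs $\V^{1,0}$ perfectly with $\V^{0,1}$, the formula defines a connection.

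Let $u$ be real. Interchanging $Y$ and $W$ in \eqref{eq:koszul} and conjugating gives
\[
\omega(Y,\overline{D_uW})=\omega(Y,[u,\bar W])+(d_{\V}\overline{\lambda_u})(Y,\bar W).
\]
Add this to \eqref{eq:koszul}. We have $\lambda_u+\overline{\lambda_u}=(\iota_u\omega)|_{\V}$, and $d\iota_u\omega=\Lie_u\omega$ because $\omega$ is closed. Therefore
\begin{align*}
\omega(D_uY,\bar W)+\omega(Y,\overline{D_uW})
&=\omega([u,Y],\bar W)+\omega(Y,[u,\bar W])+(\Lie_u\omega)(Y,\bar W)\\
&=u\big(\omega(Y,\bar W)\big),
\end{align*}
so $D$ is unitary.

For (i), let $u$ have type $(0,1)$. By tensoriality we may assume that $u$ projects to a vector field on $B$, so that $[u,Y]$ is vertical. The form $\iota_u\omega$ has type $(1,0)$, so $\lambda_u=0$ and $D_uY=[u,Y]^{1,0}$. This is the $\db$-operator \eqref{eq:dbar} on $\V^{1,0}\subset TX^{1,0}$, so $D$ is the Chern connection.

For vertical $u$, formula \eqref{eq:koszul} restricts to the same formula for the family $X_b\to\{b\}$. Thus (ii) follows from (i).
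\end{proof}

\begin{corollary}\label{cor:hessian}
For a Hamiltonian action, $D$ is $G$-invariant and
\[
D_v-\Lie_v=i\Hess h_v,
\]
where the Hessian is taken fibrewise.
\end{corollary}

\begin{proof}
Formula \eqref{eq:koszul} involves only $\pi$, $\omega$ and $J$, so $D$ is invariant. Put $u=v$ in the formula. Since $[v,Y]=\Lie_vY$ is a section of $\V^{1,0}$ and $\lambda_v=-\db h_v$ on each fibre, comparison with \eqref{eq:hess} gives the claim.
\end{proof}

\subsection{The general moment map}
Fix a central charge $Z$. Its value on $X_b$ is the fibre integral of a closed $2n$-form, so $\phi$ is locally constant on $B$. Following \cite[Section 4.3]{DH}, we set
\begin{equation}\label{eq:Omega}
P_{jk}=\frac{\omega^{j+1}}{j+1}\wedge\prod_{l=1}^r\tch_{k_l}(D),\qquad
\Omega_Z=\Ima\Big(e^{-i\phi}\sum_{j,k}a_{jk}\int_{X/B}P_{jk}\Big).
\end{equation}
Each $P_{jk}$ is a closed invariant form of degree $2n+2$, so $\Omega_Z$ is a closed invariant two-form on $B$.

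\begin{theorem}\label{thm:main}
For any Hamiltonian action of $G$ on an almost K\"ahler family, the formula
\[
\langle\sigma_Z(b),v\rangle=\int_{X_b}h_v\,\Ima\big(e^{-i\phi}\tilde Z(X_b,\omega_b,J_b)\big)\,\omega_b^n
\]
defines a moment map $\sigma_Z:B\to\mfg^*$ for $\Omega_Z$.
\end{theorem}

\begin{proof}
An element $\gamma\in G$ restricts to an isomorphism $X_b\to X_{\gamma b}$ of almost K\"ahler manifolds, and $h_{\Ad_\gamma v}\circ\gamma=h_v$. Hence $\sigma_Z$ is equivariant, by a change of variables.

Fix $v$ and write $h=h_v$. The equation $\iota_v\omega=-dh$, together with Lemmas \ref{lem:moment} and \ref{lem:contract} and Corollary \ref{cor:hessian}, gives
\[
\iota_v\frac{\omega^{j+1}}{j+1}=-d(h\,\omega^j),\qquad
\iota_v\tch_{k_m}=\frac1{2\pi}\,d\tr\left(\Hess h\,\frac{F^{k_m-1}}{(k_m-1)!}\right).
\]
All factors of $P_{jk}$ are closed and of even degree. The Leibniz rule thus gives $\iota_vP_{jk}=-dQ_{jk}$, where
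\[
Q_{jk}=h\,\omega^j\wedge\prod_l\tch_{k_l}-\frac1{2\pi}\sum_{m=1}^r\frac{\omega^{j+1}}{j+1}\wedge\tr\left(\Hess h\,\frac{F^{k_m-1}}{(k_m-1)!}\right)\wedge\prod_{l\ne m}\tch_{k_l}.
\]
By Proposition \ref{prop:koszul}(ii) and \eqref{eq:ell}, the $m$th summand restricts on $X_b$ to $\tr(\ell_m\Hess h)\,\omega_b^n$. So \eqref{eq:adjoint} and \eqref{eq:Ztilde} give
\[
\sum_{j,k}a_{jk}\int_{X_b}Q_{jk}=\int_{X_b}h\,\tilde Z(X_b,\omega_b,J_b)\,\omega_b^n .
\]
Apply \eqref{eq:push}, multiply by $e^{-i\phi}$ and take imaginary parts. Since $h$ is real, the result is $\iota_v\Omega_Z=-d\langle\sigma_Z,v\rangle$.
\end{proof}

\subsection{Finite dimensions}
The finite-dimensional theorems of \cite[Sections 4.3, 5.3]{DH} are the following special case.

\begin{corollary}\label{cor:finite}
Let $\pi:X\to B$ be a proper holomorphic submersion between finite-dimensional complex, or almost complex, manifolds. Let $\omega$ be a closed real $(1,1)$-form on $X$ which is positive on the fibres. Suppose a Lie group $K$ acts holomorphically on $X$ and $B$, commuting with $\pi$ and preserving $\omega$, with moment map $\mu$. Define $\Omega_Z$ by \eqref{eq:Omega}, using the Chern connection of $\V^{1,0}$. Then $\sigma_Z$ is a moment map for the $K$-action on $(B,\Omega_Z)$. In the complex case, $\Omega_Z$ has type $(1,1)$.
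\end{corollary}

\begin{proof}
A proper submersion is a fibre bundle, and the Chern connection is $D$ by Proposition \ref{prop:koszul}(i). So Theorem \ref{thm:main} applies. In the complex case $R$ has type $(1,1)$, so each $P_{jk}$ has type $(n+1,n+1)$.
\end{proof}

\section{The space of almost complex structures}\label{sec:acs}

Let $(M,\omega)$ be a compact connected symplectic manifold, and let $\J$ be the Fr\'echet manifold of $\omega$-compatible almost complex structures. A tangent vector at $J$ is in particular an endomorphism $A$ of $TM$ with $AJ=-JA$. The projection $\U=\J\times M\to\J$ is an almost K\"ahler family: we pull back $\omega$ from $M$, and give the fibre over $J$ the structure $J$.

The group $\G$ of exact (that is, Hamiltonian) symplectomorphisms acts on this family by $\gamma(J,x)=(\gamma_*J\gamma_*^{-1},\gamma(x))$. Its Lie algebra is the space $C_0^\infty(M,\R)$ of functions of integral zero, with $f$ corresponding to the vector field $X_f$ defined by $\iota_{X_f}\omega=-df$.

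Dervan--Hallam define $\Omega_Z$ on $\J$ by \eqref{eq:Omega}, using the connection which is the Chern connection along each fibre and is
\begin{equation}\label{eq:DHconn}
\partial_A-\tfrac12JA
\end{equation}
along $A\in T_J\J$ \cite[Section 5.1]{DH}. Here $\partial_A$ is the ordinary derivative of a function on $\J$ with values in $T_xM\otimes\C$.

\begin{corollary}\label{cor:infinite}
The formula
\[
\langle\sigma_Z(J),f\rangle=\int_Mf\,\Ima\big(e^{-i\phi}\tilde Z(M,\omega,J)\big)\,\omega^n
\]
defines a moment map for the $\G$-action on $(\J,\Omega_Z)$.
\end{corollary}

\begin{proof}
The vector field induced by $f$ on $\U$ has $M$-component $X_f$, and $\Ad_\gamma f=f\circ\gamma^{-1}$. So the action is Hamiltonian with $h_f(J,x)=f(x)$, and Theorem \ref{thm:main} applies.

It remains to see that $D$ is the connection just described. Along the fibres this is Proposition \ref{prop:koszul}(ii). A vector field $A$ on $\J$, viewed on $\U$, satisfies $\iota_A\omega=0$ and $[A,Y]=\partial_AY$. Thus \eqref{eq:koszul} gives $D_AY=p\,\partial_AY$, where $p=\frac12(1-iJ)$ is the projection onto $\V^{1,0}$. Differentiating $Y=pY$ gives
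\[
p\,\partial_AY=\partial_AY+\tfrac i2AY=\partial_AY-\tfrac12JAY,
\]
which is \eqref{eq:DHconn}.
\end{proof}

This completes the proof of Theorem \ref{intro1}.

\begin{example}
Take $Z=i\int_M[\omega]^n+\int_Mc_1(M)\cdot[\omega]^{n-1}$. The adjoint term in \eqref{eq:Ztilde} vanishes, because $\int_M\tr(\Hess h)\,\omega^n=n\int_Mi\,d\db h\wedge\omega^{n-1}=0$. Also $\omega^{n+1}=0$ on $\U$. Up to a common positive constant, the operator and the two-form are then
\[
\hat S-S(J)\qquad\text{and}\qquad\Omega=-\int_{\U/\J}\tch_1(D)\wedge\omega^n,
\]
where $S(J)=n\,\tch_1\wedge\omega^{n-1}/\omega^n$ is the Hermitian scalar curvature and $\hat S$ is its average. Since $D_A=p\,\partial_A$, the curvature in two directions $A,A'\in T_J\J$ is $p\,[\partial_Ap,\partial_{A'}p]\,p=-\frac14p\,[A,A']\,p$. Its trace is $\frac i4\tr(JAA')$, with the latter trace taken on $TM$. Hence
\[
\Omega(A,A')=\frac1{8\pi}\int_M\tr(JAA')\,\omega^n .
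\]
So the Weil--Petersson form $\Omega$ is the Donaldson--Fujiki form on all of $\J$, and Corollary \ref{cor:infinite} contains Donaldson's theorem \cite{Don}. For integrable structures this equality is due to Fujiki and Fujiki--Schumacher \cite{Fuj,FS}; the general case is stated as an expectation in \cite[Section 5.3]{DH}.
\end{example}

\section{The $Z$-critical connection operator as a moment map}\label{sec:bundles}

\subsection{Families of bundles}
Let $M$ be a compact almost K\"ahler manifold, and let $\E\to B\times M$ be a Hermitian vector bundle with a unitary connection $D$. Suppose $G$ acts on $B$, acts trivially on $M$, and lifts to $\E$ preserving the metric and $D$. Let $\mu$ be an equivariant section of $\End\E\otimes\mfg^*$ with $\iota_vR=-D\langle\mu,v\rangle$ for all $v$; Lemma \ref{lem:moment} provides one. A subscript $b$ denotes restriction to $\{b\}\times M$. In the notation of \eqref{eq:beta}, the closed invariant two-form of \cite[Section 6]{DH} is
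\[
\Omega_Z=\sum_{k=0}^n\int_{B\times M/B}\beta_k\wedge\tch_{k+1}(D).
\]

\begin{theorem}\label{thm:bundle}
The formula
\[
\langle\nu(b),v\rangle=\frac i{2\pi}\int_M\tr\Big(\langle\mu_b,v\rangle\,\Ima\big(e^{-i\phi}\tilde Z(\E_b,D_b)\big)\Big)
\]
defines a moment map for the $G$-action on $(B,\Omega_Z)$.
\end{theorem}

\begin{proof}
Equivariance follows from that of $\mu$ and the invariance of $D$. The forms $\beta_k$ are closed, and $\iota_v\beta_k=0$ since $G$ acts trivially on $M$. By Lemma \ref{lem:contract},
\[
\iota_v\big(\beta_k\wedge\tch_{k+1}\big)=-d\left(\beta_k\wedge\tr\Big(\frac i{2\pi}\langle\mu,v\rangle\frac{F^k}{k!}\Big)\right).
\]
Sum over $k$ and apply \eqref{eq:push} and \eqref{eq:beta}.
\end{proof}

Taking $D$ to be the Chern connection of an (almost) holomorphic family gives the finite-dimensional case of Theorem \ref{intro2}.

\subsection{The space of unitary connections}
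Let $B=\scA$ be the space of unitary connections on a Hermitian bundle $E\to M$, and let $\E$ be the pullback of $E$ to $\scA\times M$. Let $D$ be the connection which equals $D_A$ along $\{A\}\times M$ and is the ordinary derivative along $\scA$. A unitary gauge transformation $f$ acts on $\scA$ by $D_{A\cdot f}=f^{-1}\circ D_A\circ f$ and on the fibres of $\E$ by $f^{-1}$. This action preserves $D$. The Lie algebra of the gauge group consists of the skew-Hermitian endomorphisms $e$ of $E$.

\begin{corollary}\label{cor:bundle}
A moment map for the action of the gauge group on $(\scA,\Omega_Z)$ is given by
\[
\langle\nu(A),e\rangle=-\frac i{2\pi}\int_M\tr\Big(e\,\Ima\big(e^{-i\phi}\tilde Z(E,A)\big)\Big).
\]
\end{corollary}

\begin{proof}
The pullback by $f$ of a section $s$ of $\E$ is $A\mapsto f\,s(A\cdot f)$. Differentiating gives $\Lie_es=es+D_es$. So Lemma \ref{lem:moment} allows us to take $\langle\mu,e\rangle=-e$ in Theorem \ref{thm:bundle}.
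\end{proof}

\begin{remark}
In \cite{DH}, the forms $\Omega_Z$ on $\J$ and $\scA$ are referred to as $(1,1)$-forms. The moment map property does not involve their type, and we make no assertion about it, since at non-integrable points the curvature can have a $(0,2)$-component.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{BGS} J.-M. Bismut, H. Gillet and C. Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles. II. Direct images and Bott--Chern forms}, Comm. Math. Phys. \textbf{115} (1988), 79--126.

\bibitem{CY} T. C. Collins and S.-T. Yau, \emph{Moment maps, nonlinear PDE and stability in mirror symmetry, I: geodesics}, Ann. PDE \textbf{7} (2021).

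\bibitem{Der} R. Dervan, \emph{Stability conditions for polarised varieties}, arXiv:2103.03177.

\bibitem{DH} R. Dervan and M. Hallam, \emph{The universal structure of moment maps in complex geometry}, J. \'Ec. polytech. Math. \textbf{13} (2026), 399--436; arXiv:2304.01149.

\bibitem{DMS} R. Dervan, J. B. McCarthy and L. M. Sektnan, \emph{$Z$-critical connections and Bridgeland stability conditions}, arXiv:2012.10426.

\bibitem{Don} S. K. Donaldson, \emph{Remarks on gauge theory, complex geometry and $4$-manifold topology}, in: Fields Medallists' lectures, World Scientific, 1997, 384--403.

\bibitem{Eum} K. Eum, \emph{Asymptotic expansion of the variation of the Quillen metric and its moment map interpretation}, arXiv:2510.25456.

\bibitem{FP} R. Ferreiro P\'erez, \emph{Equivariant characteristic classes in the bundle of connections}, arXiv:math-ph/0307022.

\bibitem{FU} T. Foth and A. Uribe, \emph{The manifold of compatible almost complex structures and geometric quantization}, Comm. Math. Phys. \textbf{274} (2007), 357--379.

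\bibitem{Fuj} A. Fujiki, \emph{Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expositions \textbf{5} (1992), 173--191.

\bibitem{FS} A. Fujiki and G. Schumacher, \emph{The moduli space of extremal compact K\"ahler manifolds and generalized Weil--Petersson metrics}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 101--183.

\bibitem{Fut} A. Futaki, \emph{Harmonic total Chern forms and stability}, arXiv:math/0603706.

\bibitem{GST} O. Garc\'ia-Prada, D. Salamon and S. Trautwein, \emph{Complex structures, moment maps, and the Ricci form (extended version)}, arXiv:1805.00536.

\bibitem{Gau} P. Gauduchon, \emph{Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), 257--288.

\bibitem{KM} A. Kriegl and P. W. Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

\bibitem{LS} N. Li and M. Sheng, \emph{Nonlinear Bochner--Kodaira--Nakano identity and nonlinear Hodge correspondence for morphisms}, arXiv:2607.13450.

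\end{thebibliography}

\end{document}
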